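# A counting proof of the group-theoretic prime Ax–Katz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark and Schauz bounded the power of $p$ dividing the number of common zeros of maps $(\mathbb Z/p\mathbb Z)^N\to\mathbb Z/p^{\beta_j}\mathbb Z$ in terms of their functional degrees. We give a short, self-contained proof of their theorem. Its core is a new inductive proof of the Ax–Katz theorem over $\mathbb F_p$, in which one double count replaces all estimates of $p$-adic valuations.

## 1. Introduction

Let $p$ be a prime and $\mathbb N=\{0,1,2,\dots\}$. For a map $f$ between abelian groups, put $\Delta_af(x)=f(x+a)-f(x)$. Following Aichinger and Moosbauer [1], we say that $f$ has *functional degree at most $d$* if $\Delta_{a_0}\cdots\Delta_{a_d}f=0$ for all $a_0,\dots,a_d$.

**Theorem 1** (Clark–Schauz [7, Theorem 1.7]). *For $1\le j\le r$, let $\beta_j\ge1$ and let $f_j:\mathbb F_p^N\to\mathbb Z/p^{\beta_j}\mathbb Z$ have functional degree at most $d_j$, where $d_1,\dots,d_r\in\mathbb N$ are not all zero. Let $Z$ be the set of common zeros of the $f_j$. Then*
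$$
\operatorname{ord}_p(\#Z)\ \ge\ \left\lceil\frac{N-\sum_{j=1}^r\frac{p^{\beta_j}-1}{p-1}\,d_j}{\max_{j}\,p^{\beta_j-1}d_j}\right\rceil .
$$

In [7] the $f_j$ are nonzero and the $d_j$ are their exact functional degrees, which are always finite. If these are all $0$, then $Z$ is empty and there is nothing to prove. The case $\beta_1=\dots=\beta_r=1$ is the theorem of Ax [2] and Katz [11] over $\mathbb F_p$.

### Earlier proofs

The proof in [7] follows Wilson's elementary proof of Ax–Katz over $\mathbb F_p$ [17]. It has four parts:

1. Expand the indicator function of $p^{\beta_j}\mathbb Z$ in binomial coefficients, modulo a power of $p$.
2. Bound the valuations of the coefficients. This rests on Weisman's congruence [16], through the results of [6].
3. Bound the valuations of sums of integer-valued polynomials over a box, using a lemma of Wilson and degree bounds from [1].
4. Balance the two bounds in each term of the expansion.

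Sun [12] and Grynkiewicz [9] use the same method for polynomial congruences, and [8] extends it to other source groups.

Cao and Wan [4] treat polynomial congruences differently. They use Witt vectors to reduce them to equations over a finite field, and then quote the Ax–Katz theorem. Besides Wilson's, the simplest proofs of that theorem over $\mathbb F_p$ known to us are those of Wan [13] and of Castro, Randriam, Rubio and Mattson [5]. These also expand the number of zeros in characteristic zero and estimate the valuation of each term.

### What is new

The new contribution is the proof, chiefly Section 2. We never write down a formula for the number of zeros. Instead, we regard its next unknown base-$p$ digit as a polynomial over $\mathbb F_p$ in the *coefficients* of the equations, and show that this polynomial contains no monomial. None of parts 1–4 is needed. We use no Witt vectors, Teichmüller lifts or character sums, and we assume neither Ax–Katz nor Chevalley–Warning.

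Several ingredients have precedents. Studying the weight of a codeword as a function on the code, and exploiting its invariance, goes back to Ward [14, 15]. Summing over linear combinations of equations is a standard device, used for example by Hou [10] to deduce Katz's theorem from Ax's. Section 3 follows the strategy of Cao and Wan, with Witt vectors replaced by a case of Lucas's congruence that is familiar in complexity theory [3].

### Notation and two standard facts

For $u\in\mathbb N^N$, write $|u|=\sum_i u_i$, $x^u=\prod_i x_i^{u_i}$ and $\binom xu=\prod_i\binom{x_i}{u_i}$. A polynomial over $\mathbb F_p$ is *reduced* if it has degree at most $p-1$ in each variable.

**(R)** *Every function $\mathbb F_p^n\to\mathbb F_p$ is given by exactly one reduced polynomial.*

Lagrange interpolation gives existence. Uniqueness follows because there are as many reduced polynomials as functions.

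**(N)** (Newton's formula.) *Let $F$ map $\mathbb N^N$ to an abelian group. Let $\Delta_i$ be the difference operator for the $i$-th unit vector, and put $\Delta^u=\prod_i\Delta_i^{u_i}$. Then*
$$
F(x)=\sum_{u\in\mathbb N^N}\binom xu\,\Delta^uF(0)\qquad(x\in\mathbb N^N).
$$

This is the binomial theorem applied to the shift operator $\prod_i(1+\Delta_i)^{x_i}$.

## 2. Polynomials over $\mathbb F_p$

For $g_1,\dots,g_s\in\mathbb F_p[x_1,\dots,x_N]$, let $\nu(g_1,\dots,g_s)$ be the number of their common zeros in $\mathbb F_p^N$.

**Proposition 2.** *Let $m\ge0$, $D\ge1$ and $0\le d_1,\dots,d_s\le D$ be integers with*
$$
N>d_1+\dots+d_s+(m-1)D. \tag{1}
$$
*If $\deg g_j\le d_j$ for all $j$, then $p^m$ divides $\nu(g_1,\dots,g_s)$.*

*Proof.* We induct on $m$, for all $s$ and all lists $d_1,\dots,d_s$ at once. The case $m=0$ is trivial, so let $m\ge1$.

Write $g_j=\sum_{|u|\le d_j}c_{j,u}x^u$ and let the coefficients $c_{j,u}\in\mathbb F_p$ vary. By induction, $p^{m-1}$ always divides $\nu(g_1,\dots,g_s)$. By (R), the function
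$$
\Phi(g_1,\dots,g_s)=\frac{\nu(g_1,\dots,g_s)}{p^{m-1}}\bmod p
$$
is a reduced polynomial in the variables $c_{j,u}$. We must show that $\Phi=0$. Suppose instead that a monomial
$$
M=\prod_{j,u}c_{j,u}^{\,e_{j,u}}
$$
occurs in $\Phi$ with coefficient $\gamma\ne0$.

**Step 1: $\sum_u e_{j,u}\le p-1$ for each $j$.**

After renumbering, we may take $j=1$. Let $h=\sum_{|u|\le d_1}b_ux^u$. At a given point $x$, the equation $g_1(x)+t\,h(x)=0$ has one solution $t\in\mathbb F_p$ if $h(x)\neq0$, has $p$ solutions if $h(x)=g_1(x)=0$, and has none otherwise. Hence
$$
\sum_{t\in\mathbb F_p}\nu(g_1+th,g_2,\dots,g_s)
=\#\{x: h(x)\ne0,\ g_2(x)=\dots=g_s(x)=0\}+p\,\nu(h,g_1,\dots,g_s). \tag{2}
$$

The first term on the right does not depend on $g_1$. The second is divisible by $p^m$ by induction: since $d_1\le D$, the longer list $d_1,d_1,d_2,\dots,d_s$ satisfies (1) with $m-1$ in place of $m$. So the left side of (2) is independent of $g_1$ modulo $p^m$. In other words,
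$$
\Psi=\sum_{t\in\mathbb F_p}\Phi(g_1+th,g_2,\dots,g_s)
$$
does not depend on $g_1$. Expanding this sum gives a reduced polynomial in the $b_u$ and $c_{j,u}$. By (R), it contains none of the variables $c_{1,u}$.

Now suppose that $\sum_ue_{1,u}\ge p$. Choose integers $0\le k_u\le e_{1,u}$ with $\sum_uk_u=p-1$. The monomial
$$
M'=M\prod_u(b_u/c_{1,u})^{k_u}
$$
still contains some $c_{1,u}$. In the expansion of $\Psi$ it can arise only from $M$, because setting $b_u=c_{1,u}$ in $M'$ recovers the monomial it came from. Its coefficient in $\Psi$ is therefore
$$
\gamma\,\prod_u\binom{e_{1,u}}{k_u}\sum_{t\in\mathbb F_p}t^{p-1}
=-\gamma\,\prod_u\binom{e_{1,u}}{k_u}.
$$
This is nonzero in $\mathbb F_p$ because every $e_{1,u}<p$. This contradiction proves Step 1.

**Step 2: each coordinate of $w=\sum_{j,u}e_{j,u}\,u\in\mathbb N^N$ is divisible by $p-1$.**

Let $\lambda$ generate $\mathbb F_p^\times$. The substitution $x_i\mapsto\lambda x_i$ does not change the number of zeros. It multiplies $c_{j,u}$ by $\lambda^{u_i}$, and hence $M$ by $\lambda^{w_i}$. By (R) it leaves the polynomial $\Phi$ unchanged, so $\lambda^{w_i}=1$.

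**Step 3: the contradiction.**

Let $I=\{i:w_i>0\}$. Steps 2 and 1 give
$$
(p-1)\,\#I\ \le\ |w|\ =\ \sum_{j,u}e_{j,u}|u|\ \le\ (p-1)(d_1+\dots+d_s).
$$
By (1), $N-\#I>(m-1)D\ge m-1$. So at least $m$ indices lie outside $I$.

Set $c_{j,u}=0$ whenever $x^u$ involves some $x_i$ with $i\notin I$. None of these $c_{j,u}$ occurs in $M$, so $\Phi$ remains a nonzero reduced polynomial. By (R), there is a system with $\Phi(g_1,\dots,g_s)\neq0$ that involves only the $x_i$ with $i\in I$. But this system leaves at least $m$ variables free. Its number of zeros is therefore divisible by $p^m$, so $\Phi(g_1,\dots,g_s)=0$, a contradiction. ∎

## 3. Maps to $\mathbb Z/p^\beta\mathbb Z$

**Lemma 3.** *Let $f:\mathbb F_p^N\to\mathbb Z/p^\beta\mathbb Z$ have functional degree at most $d$. Then the zeros of $f$ are the common zeros of polynomials $g_0,\dots,g_{\beta-1}\in\mathbb F_p[x_1,\dots,x_N]$ with $\deg g_k\le p^kd$.*

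*Proof.* For $n\in\mathbb N$ we have
$$
p^\beta\mid n\iff p\ \Big|\ \binom n{p^k}\ \text{ for all }0\le k<\beta. \tag{3}
$$
This is clear for $n=0$. If $n=p^vn'$ with $p\nmid n'$, then in $\mathbb F_p[T]$
$$
(1+T)^n=(1+T^{p^v})^{n'}=1+n'T^{p^v}+\cdots,
$$
so $v$ is the least $k$ with $p\nmid\binom n{p^k}$. This proves (3).

Regard $f$ as a periodic function on $\mathbb N^N$. For $|u|\le d$, choose $a_u\in\mathbb N$ representing $\Delta^uf(0)$, and define rational polynomials
$$
F(x)=\sum_{|u|\le d}a_u\binom xu,\qquad G_k(x)=\binom{F(x)}{p^k}.
$$
They map $\mathbb N^N$ to $\mathbb N$. Since $\Delta^uf=0$ for $|u|>d$, formula (N) shows that $F(x)$ represents $f(x)$ for all $x\in\mathbb N^N$. By (3), $f(x)=0$ if and only if $p$ divides $G_0(x),\dots,G_{\beta-1}(x)$.

It remains to express $G_k \bmod p$ by a polynomial over $\mathbb F_p$ on the box $B=\{0,\dots,p-1\}^N$, which represents $\mathbb F_p^N$. The numbers $\Delta^uG_k(0)$ are integers, and they vanish for $|u|>p^kd$ because $\deg G_k\le p^kd$. For $x\in B$ we have $\binom xu=0$ unless $u\in B$. So (N) gives
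$$
G_k(x)=\sum_{u\in B,\ |u|\le p^kd}\binom xu\,\Delta^uG_k(0)\qquad(x\in B).
$$
The denominators $u_1!\cdots u_N!$ on the right are prime to $p$. Reducing the right side modulo $p$ gives the required $g_k$. ∎

**Proof of Theorem 1.** Put
$$
S=\sum_j\frac{p^{\beta_j}-1}{p-1}\,d_j,\qquad D=\max_jp^{\beta_j-1}d_j,\qquad m=\left\lceil\frac{N-S}{D}\right\rceil .
$$
We may assume $m\ge1$. By Lemma 3, $Z$ is the common zero set of polynomials over $\mathbb F_p$ with degree bounds $p^kd_j$, for $1\le j\le r$ and $0\le k<\beta_j$. These bounds have sum $S$ and maximum $D$. Since $N>S+(m-1)D$, Proposition 2 gives $p^m\mid\#Z$. ∎

## 4. Remarks

The proof accounts for each part of the bound. An equation of degree $d$ modulo $p^\beta$ amounts to equations of degrees at most $d,pd,\dots,p^{\beta-1}d$ modulo $p$, which explains the factors $\frac{p^\beta-1}{p-1}$ and $p^{\beta-1}$. Identity (2) gains one factor of $p$ at the price of one more equation of degree at most $D$, which explains the denominator.

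We do not claim a new proof of the Ax–Katz theorem over non-prime fields, which is not part of Theorem 1. Step 1 uses that $\binom ek\ne0$ in $\mathbb F_p$ for $0\le k\le e<p$. The analogous statement for exponents below $q$ fails in $\mathbb F_q$ when $q$ is not prime.

## References

1. E. Aichinger and J. Moosbauer, *Chevalley–Warning type results on abelian groups*, J. Algebra 569 (2021), 30–66.
2. J. Ax, *Zeroes of polynomials over finite fields*, Amer. J. Math. 86 (1964), 255–261.
3. R. Beigel and J. Gill, *Counting classes: thresholds, parity, mods, and fewness*, Theoret. Comput. Sci. 103 (1992), 3–23.
4. W. Cao and D. Wan, *Divisibility on point counting over finite Witt rings*, arXiv:2210.12433.
5. F. N. Castro, H. Randriam, I. Rubio and H. F. Mattson, Jr., *Divisibility of exponential sums via elementary methods*, J. Number Theory 130 (2010), 1520–1536.
6. P. L. Clark and U. Schauz, *Functional degrees and arithmetic applications I: The set of functional degrees*, arXiv:2201.02763.
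7. P. L. Clark and U. Schauz, *Functional degrees and arithmetic applications II: The group-theoretic prime Ax–Katz theorem*, arXiv:2305.01304.
8. P. L. Clark and U. Schauz, *Functional degrees and arithmetic applications III: Beyond prime exponent*, arXiv:2311.10527.
9. D. J. Grynkiewicz, *A generalization of the Chevalley–Warning and Ax–Katz theorems with a view towards combinatorial number theory*, arXiv:2208.12895.
10. X.-D. Hou, *A note on the proof of a theorem of Katz*, Finite Fields Appl. 11 (2005), 316–319.
11. N. M. Katz, *On a theorem of Ax*, Amer. J. Math. 93 (1971), 485–499.
12. Z.-W. Sun, *Extensions of Wilson's lemma and the Ax–Katz theorem*, arXiv:math/0608560.
13. D. Wan, *A Chevalley–Warning approach to $p$-adic estimates of character sums*, Proc. Amer. Math. Soc. 123 (1995), 45–54.
14. H. N. Ward, *Multilinear forms and divisors of codeword weights*, Quart. J. Math. Oxford (2) 34 (1983), 115–128.
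15. H. N. Ward, *Weight polarization and divisibility*, Discrete Math. 83 (1990), 315–326.
16. C. S. Weisman, *Some congruences for binomial coefficients*, Michigan Math. J. 24 (1977), 141–151.
17. R. M. Wilson, *A lemma on polynomials modulo $p^m$ and applications to coding theory*, Discrete Math. 306 (2006), 3154–3165.
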